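\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm,hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\AAA}{\mathbb A}
\newcommand{\HHH}{\mathrm H}
\newcommand{\Tr}{\mathrm{Tr}}

\title[Finite monodromy without Gauss sums]{Finite monodromy of some Airy sheaves without Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rojas-Le\'on's numerical criterion for the finiteness of the monodromy of the exponential sums $t\mapsto\sum_z\psi(z^d+tz)$. The criterion is read off from the first non-zero term of a binomial expansion, with no use of determinants, Gauss sums or Stickelberger's theorem.
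\end{abstract}

\maketitle

\section{Introduction}

Let $p$ and $\ell$ be distinct primes and $k=\Fp$. A lisse $\Ql$-sheaf on $\AAA^1_k$ is given by a continuous representation of $\pi_1(\AAA^1_k)$, and it has \emph{finite geometric monodromy} when the subgroup $\pi_1(\AAA^1_{\bar k})$ acts through a finite group. When the Frobenius traces of the sheaf are exponential sums, deciding whether this happens is the first step towards finding their distribution.

Fix an integer $d\geq 2$ prime to $p$, put $\zeta=\exp(2\pi i/p)$, and let $\psi$ be the character $u\mapsto\zeta^u$ of $k$. The Airy sheaf $\FF_d$ is the Fourier transform of the Artin-Schreier sheaf $\LL_{\psi(z^d)}$. Its trace at $t\in k$ is
$$
-\sum_{z\in k}\psi(z^d+tz).
$$
For an integer $x$, write $[x]_{p,r}$ for the sum of the base $p$ digits of the representative of $x$ modulo $p^r-1$ in $\{1,\ldots,p^r-1\}$. Rojas-Le\'on \cite[Theorem 1]{RL} proved that $\FF_d$ has finite geometric monodromy exactly when
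\begin{equation}\label{digits}
[dx]_{p,r}\leq[x]_{p,r}+\frac{r(p-1)}{2}\qquad\text{for all integers }1\leq x\leq p^r-2
\end{equation}
holds for all $r\geq1$, and that one may restrict $r$ to the multiples of any fixed integer. See \cite[Section 5]{K18} for a version in terms of Kubert's $V$ function.

The proof in \cite{RL} computes the determinant of $\FF_d$ and applies Katz's integrality criterion \cite[Theorem 8.14.4]{K90}. A Mellin transform then gives sums of products of Gauss sums, whose terms are separated by the Hasse-Davenport relation and a lemma of Ax, and whose valuations come from Stickelberger's theorem. The shortest later proof we know is a special case of the work of Katz, Rojas-Le\'on and Tiep \cite[Section 2]{KRLT}. They avoid the separation step by letting the coefficient of $z^d$ vary, a device that we borrow. They still need the finite order of the determinant, the integrality criterion (which they prove using the semisimplicity of geometric monodromy groups from Weil II), the Mellin transform and Stickelberger's theorem.

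The purpose of this article is to prove the criterion (Theorem \ref{main}) without these four ingredients. From the earlier proofs we keep Weil's theorem on sums in one variable, the irreducibility of $\FF_d$ and the Chebotarev density theorem. Together with the theorems of Schur and Burnside on irreducible matrix groups, they reduce the problem to the divisibility of the sums (Proposition \ref{monodromy}). We then expand each sum in powers of $\zeta-1$ by the binomial theorem. The coefficients vanish identically up to a certain index, and \eqref{digits} says that this index is at least $r(p-1)/2$ (Lemma \ref{carry} and Proposition \ref{valuation}).

Our contribution is this shorter route, as the two propositions are known statements and the devices in their proofs have precedents. Proposition \ref{monodromy} follows from \cite[Section 2]{KRLT}. Its proof below uses Burnside's classical trace argument, and the fact that $\QQ(\zeta)$ has a single prime over $p$, which \cite[Lemma 1.1]{KRL} applies in the same way to the determinant. Proposition \ref{valuation} is a form of McEliece's theorem on cyclic codes \cite{McE} and of the tight bound of Moreno, Shum, Castro and Kumar \cite[Theorems 8 and 9]{MSCK}, which Blache \cite{B} applied to supersingular Artin-Schreier curves. Such results are usually deduced from Stickelberger's theorem (see \cite{HDH} for a recent treatment). Closer to our argument are the polynomial methods of McEliece, Wilson \cite{Wi} and D.~Katz \cite{DK}. The binomial expansion itself is a classical way to prove Stickelberger's congruence, and it underlies the $T$-adic sums of Liu and Wan \cite{LW}. Here it is applied directly to the sums of the family, so Gauss sums never appear.

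\section{A direct proof of the numerical criterion for $\FF_d$}

Let $k_r\subset\bar k$ be the field with $p^r$ elements, $\psi_r=\psi\circ\Tr_{k_r/k}$, and
$$
S_r(s,t)=\sum_{z\in k_r}\psi_r(sz^d+tz)\in\ZZ[\zeta]\qquad(s,t\in k_r).
$$
Fix embeddings of $\bar\QQ\subset\mathbb C$ in $\Ql$ and in $\bar\QQ_p$, and let $v$ be the valuation of $\bar\QQ_p$ with $v(p)=p-1$. The element $\pi=\zeta-1$ generates the only prime of $\ZZ[\zeta]$ over $p$, and $v(\pi)=1$. We use two standard facts.

\begin{itemize}
\item[(A)] (Weil \cite{We}, see \cite[3.5]{D}.) For $s\in k_r^\times$ and $t\in k_r$, the space $H_{s,t}=\HHH^1_c(\AAA^1_{\bar k},\LL_{\psi(sz^d+tz)})$ has dimension $d-1$. The geometric Frobenius $\Phi$ of $k_r$ acts on it with $\Tr(\Phi^n)=-S_{rn}(s,t)$ for all $n\geq1$. Its eigenvalues are algebraic numbers, all of whose conjugates have absolute value $p^{r/2}$.
\item[(B)] (See \cite[Theorem 17]{K87} and \cite[Section 1]{KRLT}.) The sheaf $\FF_d$ is lisse on $\AAA^1_k$, and its stalk at $t\in k_r$, with its Frobenius action, is $H_{1,t}$. As the Fourier transform of a lisse sheaf of rank one, it is geometrically irreducible.
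\end{itemize}

We begin by passing from the sheaf to the sums.

\begin{proposition}\label{monodromy}
Consider the condition
\begin{equation}\label{div}
v(S_r(s,t))\geq\frac{r(p-1)}{2}\qquad\text{for all }s,t\in k_r.
\end{equation}
If $\FF_d$ has finite geometric monodromy, then \eqref{div} holds for all $r\geq1$. Conversely, if \eqref{div} holds for all positive multiples $r$ of some $r_0\geq1$, then $\FF_d$ has finite geometric monodromy.
\end{proposition}

\begin{proof}
Let $G$ be the image of $\pi_1(\AAA^1_{\bar k})$ in $\mathrm{GL}(d-1,\Ql)$. It is irreducible by (B).

Assume that $G$ is finite. Every Frobenius element normalizes $G$, so some power of it centralizes $G$, and is a scalar by Schur's lemma. Let $s,t\in k_r$. We may take $s\neq0$, since $S_r(0,t)$ is $0$ or $p^r$. Choose $c\in\bar k$ with $sc^d=1$. The substitution $z\mapsto cz$ identifies $H_{s,t}$ with the stalk $H_{1,ct}$ of $\FF_d$, compatibly with the Frobenius of $k_r(c)$. Hence $\Phi^n$ acts on $H_{s,t}$ as a scalar $\lambda$ for some $n\geq1$. By (A),
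$$
\lambda=-\frac{S_{rn}(s,t)}{d-1}\in\QQ(\zeta)\qquad\text{and}\qquad\lambda\bar\lambda=p^{rn}.
$$
As $\QQ(\zeta)$ has only one prime over $p$, we get $v(\lambda)=v(\bar\lambda)=nr(p-1)/2$. The eigenvalues of $\Phi$ are $n$-th roots of $\lambda$, so each has valuation $r(p-1)/2$. Their sum is $-S_r(s,t)$, which proves \eqref{div}.

For the converse, let $r$ be a multiple of $r_0$ and $t\in k_r$. The number $S_r(1,t)^2/p^r$ lies in $\ZZ[\zeta]$ by \eqref{div}, and all its conjugates have absolute value at most $(d-1)^2$ by (A). Only finitely many elements of $\ZZ[\zeta]$ satisfy this bound. So, as $r$ and $t$ vary, the numbers $-p^{-r/2}S_r(1,t)$ form a finite set $\Sigma$.

These numbers are the Frobenius traces of the twist $\FF_d\otimes(p^{-1/2})^{\deg}$ on $\AAA^1_{k_{r_0}}$. Let $\Gamma\supseteq G$ be the image of $\pi_1(\AAA^1_{k_{r_0}})$ in the twisted representation. By Chebotarev's theorem the Frobenius conjugacy classes are dense in $\Gamma$, so every element of $\Gamma$ has its trace in $\Sigma$. By Burnside's theorem the irreducible group $G$ spans the full matrix algebra, so it contains a basis $g_1,\ldots,g_N$ of that algebra. The trace form is non-degenerate, and therefore $g\mapsto(\Tr(gg_i))_i$ injects $G$ into the finite set $\Sigma^N$.
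\end{proof}

It remains to compare \eqref{digits} and \eqref{div}, which can be done one field at a time. Fix $r\geq1$ and put $q=p^r$. By a \emph{relation} we mean a non-zero tuple $(a_0,\ldots,a_{r-1},b_0,\ldots,b_{r-1})$ of non-negative integers such that
$$
da+b\equiv0\pmod{q-1},\qquad\text{where }a=\sum_i a_ip^i\text{ and }b=\sum_i b_ip^i.
$$
Its \emph{length} is $\sum_i(a_i+b_i)$. Let $m\geq 1$ be the least length of a relation.

\begin{lemma}\label{carry}
In a relation of length $m$ every entry is at most $p-1$. Moreover, \eqref{digits} holds if and only if $m\geq r(p-1)/2$.
\end{lemma}

\begin{proof}
If $a_i\geq p$, subtracting $p$ from $a_i$ and adding $1$ to $a_{i+1}$ (indices modulo $r$) gives a shorter relation, and likewise for $b_i$. This proves the first claim. So in computing $m$ we may take the $a_i$ and $b_i$ to be the base $p$ digits of integers $0\leq a,b\leq q-1$.

If $a\in\{0,q-1\}$, then also $b\in\{0,q-1\}$, and the length is at least $r(p-1)$. If $1\leq a\leq q-2$, let $y\in\{1,\ldots,q-1\}$ be congruent to $da$ modulo $q-1$. The best choice of $b$ is $q-1-y$, since the only alternative is to replace $b=0$ by $b=q-1$. The length is then
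$$
[a]_{p,r}+r(p-1)-[da]_{p,r},
$$
and this is at least $r(p-1)/2$ exactly when the inequality in \eqref{digits} holds for $x=a$.
\end{proof}

The same integer $m$ measures the divisibility of the sums.

\begin{proposition}\label{valuation}
The minimum of $v(S_r(s,t)-q)$ over $s,t\in k_r$ is $m$.
\end{proposition}

\begin{proof}
For $z\in k_r$, let $\hat z$ be its Teichm\"uller lift to the unramified extension of $\QQ_p$ with residue field $k_r$. Given $s,t\in k_r$, put
$$
T(z)=\sum_{i=0}^{r-1}\left((\hat s\hat z^d)^{p^i}+(\hat t\hat z)^{p^i}\right).
$$
This is the trace to $\QQ_p$ of $\hat s\hat z^d+\hat t\hat z$, so it lies in $\ZZ_p$ and reduces to $\Tr_{k_r/k}(sz^d+tz)$. Thus $\psi_r(sz^d+tz)=(1+\pi)^{T(z)}$. Binomial coefficients of $p$-adic integers are $p$-adic integers and $T(0)=0$, so the binomial series gives
\begin{equation}\label{expansion}
S_r(s,t)-q=\sum_{n\geq1}C_n\pi^n,\qquad C_n=\sum_{z\in k_r^\times}\binom{T(z)}{n}\in\ZZ_p.
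\end{equation}

The sum $\sum_{z\in k_r^\times}\hat z^j$ is $q-1$ if $q-1$ divides $j$, and $0$ otherwise. By the multinomial theorem, for $n\geq1$,
\begin{equation}\label{moments}
\sum_{z\in k_r^\times}\frac{T(z)^n}{n!}=(q-1)\sum_{\substack{\text{relations}\\ \text{of length }n}}\frac{\hat s^{a}\,\hat t^{\,b}}{\prod_i a_i!\,b_i!},
\end{equation}
where $0^0=1$. For $1\leq n<m$ the sum on the right is empty. Now $\binom Xn$ is $X^n/n!$ plus a rational linear combination of $X,\ldots,X^{n-1}$. Hence $C_1=\cdots=C_{m-1}=0$, and $C_m$ is the value of \eqref{moments} for $n=m$. By \eqref{expansion} we have $v(S_r(s,t)-q)\geq m$, with equality whenever $C_m$ is a unit.

By Lemma \ref{carry}, the entries of a relation of length $m$ are the base $p$ digits of $a$ and $b$. So their factorials are prime to $p$, and $C_m$ reduces modulo $p$ to $P(s,t)$, where
$$
P(X,Y)=-\sum_{\substack{\text{relations}\\ \text{of length }m}}\frac{X^aY^b}{\prod_i a_i!\,b_i!}\in k[X,Y].
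$$
For the same reason, the monomials in this sum are distinct and have degree less than $q$ in each variable. A non-zero polynomial with such degrees cannot vanish on all of $k_r^2$, so $C_m$ is a unit for some $(s,t)$.
\end{proof}

We can now deduce the criterion.

\begin{thm}[Rojas-Le\'on]\label{main}
Let $d\geq2$ be prime to $p$. The following are equivalent:
\begin{itemize}
\item[(a)] the geometric monodromy group of $\FF_d$ is finite;
\item[(b)] for all $r\geq1$ and all integers $1\leq x\leq p^r-2$,
$$
[dx]_{p,r}\leq[x]_{p,r}+\frac{r(p-1)}{2};
$$
\item[(c)] for some $r_0\geq1$, the inequalities in {\rm(b)} hold whenever $r_0$ divides $r$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $r$. Since $v(q)=r(p-1)$, condition \eqref{div} is unchanged if we subtract $q$ from $S_r(s,t)$. By Proposition \ref{valuation} it is therefore equivalent to $m\geq r(p-1)/2$, and so to \eqref{digits} by Lemma \ref{carry}. Proposition \ref{monodromy} now gives (a)$\Rightarrow$(b) and (c)$\Rightarrow$(a), and (b)$\Rightarrow$(c) is trivial.
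\end{proof}

\section{Explicit examples}

The proof of Proposition \ref{valuation} also locates the sums of least valuation, since it shows that $P(s,t)\in k$ and
$$
S_r(s,t)\equiv q+P(s,t)\,\pi^m\pmod{\pi^{m+1}}.
$$
We illustrate this for $p=2$ and $r=3$, where $\pi=-2$ and $q=8$.

For $d=3$ there is no relation of length $1$, and those of length $2$ have $(a,b)=(1,4)$, $(2,1)$ and $(4,2)$. So $m=2\geq3/2$ and $P(s,t)=\Tr_{k_3/k}(st^4)$. Thus $S_3(1,t)$ is congruent to $0$ or $4$ modulo $8$, according as $t$ has trace $0$ or $1$.

For $d=7$ the pairs $(a,b)=(1,0)$, $(2,0)$ and $(4,0)$ give the relations of length $1$. So $m=1<3/2$ and $P(s,t)=\Tr_{k_3/k}(s)$. Every sum $S_3(1,t)$ is then congruent to $2$ modulo $4$, and the geometric monodromy of $\FF_7$ is infinite. Accordingly, \eqref{digits} fails at $x=1$.

\end{document}
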